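# Short proofs of degree bounds for rational invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the three main theorems of Blum-Smith, Crane, Guzman, Menenses and Song-Hurewitz on degree bounds for rational invariants. For $\mathbb Z/p\mathbb Z$, the pigeonhole principle and a triangular basis replace the geometry of numbers. The argument also gives more: the conjecture of Blum-Smith, Garcia, Hidalgo and Rodriguez holds for every representation once $p$ is large in terms of the number of characters. The bound $|G|/2$ on the spanning degree follows from a dimension count that treats all finite groups at once.

## 1. Introduction

Let $V$ be a faithful finite-dimensional representation of a finite group $G$ over a field $k$. We consider three numbers.

- $\beta=\beta_{\rm field}(G,V)$ is the least $d$ such that invariant polynomials of degree $\le d$ generate the field $k(V)^G$ over $k$.
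- $\beta^{\rm r}=\beta^{\rm r}_{\rm field}(G,V)$ is the least $d$ such that invariants $f_1/f_2$ with $\deg f_1+\deg f_2\le d$ generate this field. Clearly $\beta^{\rm r}\le\beta$.
- $D_{\rm span}$ is the least $d$ such that polynomials of degree $\le d$ span $k(V)$ over $k(V)^G$.

Suppose $G=\mathbb Z/p\mathbb Z$, with $p$ a prime different from $\operatorname{char}k$. Let $m\ge1$ be the number of distinct nontrivial characters of $V\otimes\bar k$, and put
$$s=\lceil m/2\rceil .$$
Call $V$ *extremal* if these $m$ characters all lie in $\{\chi^{\pm1},\dots,\chi^{\pm s}\}$ for some character $\chi$.

### Previous results

In general $\beta\le|G|$ [FKW] and $D_{\rm span}\le |G|-1$ [BD]. For $\mathbb Z/p\mathbb Z$, Blum-Smith, Garcia, Hidalgo and Rodriguez [BGHR] proved $\beta\le(p+3)/2$ when $m\ge3$. They conjectured that $\beta\le\lceil p/s\rceil$ (Conjecture 5.1). They also asked whether, for fixed $m$ and large $p$, only the extremal representations attain this value (Question 5.4).

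The best results I know of are the three main theorems of [BCGMS].

- **(A)** (Theorem 3.1.) If $k$ contains a primitive $p$th root of unity and $p$ is large in terms of $m$, then $\beta^{\rm r}\le\lceil p/s\rceil$, with equality exactly when $V$ is extremal.
- **(B)** (Theorem 3.9.) If the set of characters is closed under inversion and $p$ is large in terms of $m$, then $\beta\le\lceil p/s\rceil$.
- **(C)** (Theorem 4.1.) For any $G$ with $\operatorname{char}k\nmid|G|$, we have $D_{\rm span}\le|G|/2$ unless $V$ is the sum of a scalar representation and a possibly zero trivial one.

Their proofs of (A) and (B) use Minkowski's second theorem, Mahler's basis theorem, and several reduction lemmas from earlier papers. Their proof of (C) has five cases. It uses the Cziszter–Domokos classification of groups with large Noether number, a detailed study of planar lattices, and the representation theory of dicyclic groups.

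### Results of this paper

**Theorem 1.** *Let $G=\mathbb Z/p\mathbb Z$, let $k$ be any field of characteristic different from $p$, and suppose $p>(6s(s+1))^m$.*

1. *If $V$ is extremal, then $\beta^{\rm r}=\beta=\lceil p/s\rceil$.*
2. *Otherwise, $\beta^{\rm r}\le\beta<p/s$.*

**Theorem 2.** *Let $V$ be a faithful representation of a finite group $G$ over any field $k$, and suppose $D_{\rm span}>|G|/2$. Then $D_{\rm span}=|G|-1$. If moreover $\operatorname{char}k\nmid|G|$, then $V$ is the sum of a scalar representation and a possibly zero trivial one.*

Theorem 1 contains (A) and (B), and Theorem 2 contains (C). Besides the proofs, the following points are new.

- Theorem 1 bounds $\beta$ with no hypothesis on inverse characters or roots of unity. It therefore proves the conjecture of [BGHR] for all $p>(6s(s+1))^m$, and answers their Question 5.4 affirmatively.
- The first assertion of Theorem 2 holds in the modular case too.

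I have not optimized the threshold on $p$, and I do not settle the conjecture below it.

### Standard facts

Apart from Hermite normal form, we use only the following textbook facts.

**(F1)** $[k(V):k(V)^G]=|G|$, by Artin's theorem.

**(F2)** Every rational invariant is a quotient of polynomial invariants. To see this, multiply the numerator and denominator by the other $G$-translates of the denominator.

**(F3)** If $f_1/f_2$ is a nonzero invariant in lowest terms, then each $g\in G$ multiplies $f_1$ and $f_2$ by the same scalar. This follows from $g(f_1)f_2=f_1g(f_2)$ and unique factorization.

For an integer vector $v$, write $\|v\|=\sum|v_i|$, and write $v\ge0$ if all its entries are nonnegative. The standard basis vectors are denoted $e_i$.

## 2. Proof of Theorem 1

We write the characters with integer exponents that are as small as possible. If $M$ is the largest absolute value of these exponents, we show that both $\beta$ and $\beta^{\rm r}$ lie between $p/M$ and $p/M+6M$.

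Until §2.4, assume that $k$ contains a primitive $p$th root of unity.

### 2.1. Small weights

Choose coordinates $x_1,\dots,x_N$ on $V$ that are eigenvectors for $G$. Call $a\in\mathbb Z^N$ a *weight vector* if there is a nontrivial character $\chi$ such that $G$ acts on each $x_i$ by $\chi^{a_i}$. Zero and repeated weights are allowed. The exponent vectors of the invariant Laurent monomials form the lattice
$$L=\{v\in\mathbb Z^N: a\cdot v\in p\mathbb Z\}.$$
Invariant polynomials are linear combinations of invariant monomials. So, by (F2), if a set of vectors $v$ generates $L$, then the corresponding monomials $x^v$ generate $k(V)^G$.

Fix a weight vector for which $M=\max|a_i|$ is as small as possible. Clearly $M<p$. The greatest common divisor $\delta$ of the $a_i$ is $1$, since otherwise we could replace $(\chi,a)$ by $(\chi^\delta,a/\delta)$. After reordering the coordinates and possibly negating $a$, we may assume $a_1=M$.

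The weights include at least $m$ distinct nonzero integers in $[-M,M]$. Hence $M\ge s$. By the definition of extremality, $M=s$ exactly when $V$ is extremal.

**Lemma 3.** *If $Q$ is a positive integer and $p>Q^m$, then $M<p/Q$.*

*Proof.* Let $\chi^{c_1},\dots,\chi^{c_m}$ be the distinct nontrivial characters of the coordinates. For $t=0,\dots,p-1$, reduce $(tc_1,\dots,tc_m)$ modulo $p$ to a point of $[0,p)^m$. Divide this cube into $Q^m$ half-open cubes of side $p/Q$. Two values $t\neq t'$ give points in the same small cube.

The difference of these points has entries congruent to $(t-t')c_j$ modulo $p$, and of absolute value less than $p/Q$. These entries are exponents for our $m$ characters with respect to the character $\psi$ defined by $\psi^{t-t'}=\chi$. Giving the invariant coordinates weight $0$ produces the required weight vector. ∎

### 2.2. Solving one linear equation

Write $v=(v_1,v')$ with $v'\in\mathbb Z^{N-1}$, and let $L_0=\{v\in\mathbb Z^N:a\cdot v=0\}$.

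**Lemma 4.** *For every integer $n$, the equation $a\cdot v=n$ has an integer solution $v=w(n)$ with*
$$v'\ge0,\qquad \|v'\|\le M,\qquad |v_1-n/M|\le M. \tag{1}$$
*Moreover, $L_0$ has a basis $B$ whose members satisfy (1) with $n=0$.*

*Proof.* Since $\gcd(a_i)=1$ and $a_1=M$, the map $\mathbb Z^{N-1}\to\mathbb Z/M\mathbb Z$ given by $u\mapsto a'\cdot u$ is onto. Its kernel $\Lambda$ therefore has index $M$.

Take a basis of $\Lambda$ in Hermite normal form. Its $i$th vector has $i$th entry $d_i>0$, later entries zero, and $j$th entry in $[0,d_j)$ for $j<i$. Then $\prod d_i=M$, and the integer points of the box $\prod[0,d_i)$ represent all cosets of $\Lambda$. The basis vectors and the points of the box are nonnegative, and their norms are at most
$$1+\sum(d_i-1)\le\prod d_i=M.$$

Let $u$ be one of these vectors, and suppose $a'\cdot u\equiv n\pmod M$. Then
$$v=\Big(\frac{n-a'\cdot u}{M},\;u\Big)$$
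is an integer solution of $a\cdot v=n$. It satisfies (1) because $|a'\cdot u|\le M\|u\|\le M^2$. Choosing a suitable $u$ in the box gives $w(n)$. For $n=0$, the displayed formula defines an isomorphism $\Lambda\to L_0$, and we take $B$ to be the image of the Hermite basis. ∎

In particular, $\|b\|\le2M$ for $b\in B$, and $\|w(n)\|\le n/M+2M$ for $n\ge0$. As $B\cup\{w(p)\}$ is a basis of $L$, we already have $\beta^{\rm r}\le p/M+2M$. Only first coordinates can be negative, so a small adjustment gives polynomial generators.

**Proposition 5.** $\quad p/M\le\beta^{\rm r}\le\beta\le p/M+6M$.

*Proof. Upper bound.* Put $q=\lceil 2M^2/p\rceil$, $y=w(qp)$ and $z=w((2q-1)p)$. We have
$$2M^2\le qp<p+2M^2,\qquad 2M^2\le(2q-1)p<p+4M^2 .$$
By (1), it follows that
$$y_1,z_1\ge M,\qquad \|y\|\le p/M+4M,\qquad \|z\|\le p/M+6M .$$
Thus $y$, $z$ and the vectors $y+b$ for $b\in B$ are nonnegative elements of $L$ of norm at most $p/M+6M$. The group they generate contains $L_0$. Its image under $v\mapsto a\cdot v$ is $p\mathbb Z$, because $\gcd(q,2q-1)=1$. So this group is $L$.

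*Lower bound.* Let $f=f_1/f_2$ be a nonzero invariant with $\deg f_1+\deg f_2<p/M$. We may assume the fraction is in lowest terms. Suppose $x^u$ occurs in $f_1$ and $x^v$ occurs in $f_2$. By (F3), $p$ divides $a\cdot(u-v)$. But
$$|a\cdot(u-v)|\le M(\|u\|+\|v\|)<p,$$
so $a\cdot u=a\cdot v$.

Hence $f$ is fixed by the substitution $x_i\mapsto t^{a_i}x_i$, where $t$ is a new indeterminate. The invariant $x_1^p$ is not fixed by this substitution. So such functions $f$ cannot generate $k(V)^G$. ∎

### 2.3. The two cases

**Suppose $V$ is not extremal.** Then $M\ge s+1$. Proposition 5, together with Lemma 3 for $Q=6s(s+1)$, gives
$$\beta\le\frac pM+6M<\frac p{s+1}+\frac p{s(s+1)}=\frac ps .$$

**Suppose $V$ is extremal.** Then $M=s$, so $\beta^{\rm r}\ge\lceil p/s\rceil$ by Proposition 5. It remains to generate $L$ by nonnegative vectors of norm at most $\lceil p/s\rceil$.

The weights omit at most one of $\pm1,\dots,\pm s$. After negating $a$ and reordering if necessary, we may assume that they include $1,\dots,s$ and that $a_1=s$. Take $B$ from Lemma 4 for this $a$. Write $p=\ell s+r$ with $1\le r\le s$, choose $j$ with $a_j=r$, and set $y=\ell e_1+e_j$. Then
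$$y\ge0,\qquad a\cdot y=p,\qquad \|y\|=\lceil p/s\rceil,$$
and $B\cup\{y\}$ is a basis of $L$.

If some weight $a_i=-c$ is negative, put $z=ce_1+se_i\in L_0$. The vectors $y$, $z$ and $b+sz$ for $b\in B$ are nonnegative and generate $L$. All of them except $y$ have norm at most $2s+2s^2$. This is less than $p/s$ by the hypothesis on $p$, since $m\ge2$ here.

If no weight is negative, then $m\le s$, so $m=s=1$. In that case $L$ is generated by the vectors $e_i$ with $a_i=0$ and the vectors $(p-1)e_1+e_i$ with $a_i=1$. These have norm at most $p$.

### 2.4. Arbitrary ground fields

Let $k'$ be obtained from $k$ by adjoining a primitive $p$th root of unity, and let $V'=V\otimes k'$. The theorem holds for $V'$, so it suffices to show
$$\beta^{\rm r}(V')\le\beta^{\rm r}(V)\le\beta(V)\le\beta(V').$$
Invariance is a linear condition. So in each degree, the polynomial invariants of $V$ span those of $V'$ over $k'$. By (F2), generators of $k(V)^G$ over $k$ therefore generate $k'(V')^G$ over $k'$. This gives the first inequality, and the second is trivial.

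For the third, let $E\subseteq k(V)^G$ be the field generated over $k$ by the invariant polynomials of degree at most $\beta(V')$. The compositum $k'E$ equals $k'(V')^G$, so $[k'(V'):E]\le p\,[k':k]$. Since $[k'(V'):k(V)]=[k':k]$, we get $[k(V):E]\le p$. By (F1), $E=k(V)^G$. This completes the proof of Theorem 1. ∎

**Remark.** The proof also recovers the lattice-basis refinement of (A) in [BCGMS, Theorem 3.2]. In the non-extremal case, the basis $B\cup\{w(p)\}$ of $L$ has all norms less than $p/s$. In the extremal case, the basis $B\cup\{y\}$ has all norms at most $\lceil p/s\rceil$.

## 3. Proof of Theorem 2

Put $F=k(V)$, $K=F^G$ and $D=D_{\rm span}$. Let $W_d\subseteq F$ be the $K$-span of the polynomials of degree at most $d$. Then $W_{d+1}=W_1W_d$, where a product of subspaces means the span of the products. If two consecutive spaces agree, all later ones agree with them. Therefore
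$$K=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_D=F .$$
Let $h_d=\dim_K W_d/W_{d-1}$. By (F1),
$$|G|=1+h_1+\dots+h_D. \tag{2}$$

**Step 1. If $h_d=1$ and $1\le d<D$, then $h_{d+1}=1$.**

The quotient $W_d/W_{d-1}$ is spanned by a single monomial. So $W_d=W_{d-1}+Kxu$ for some $x\in W_1$ and $u\in W_{d-1}$. Then
$$W_{d+1}=W_d+xuW_1\subseteq W_d+xW_d=W_d+Kx^2u .$$

**Step 2. If $h_d=1$ for some $d$ with $1\le d<D$, then $h_1=1$.**

By Step 1, $h_{D-1}=h_D=1$, so $\dim_K F/W_{D-2}=2$. Choose a nonzero $K$-linear form $\lambda:F\to K$ that vanishes on $W_{D-1}$. For $f\in W_1$, the form $u\mapsto\lambda(fu)$ vanishes on $W_{D-2}$. It is nonzero when $f\ne0$, because $F$ is a field. So $W_1$ embeds $K$-linearly in the dual of $F/W_{D-2}$, and $\dim_KW_1\le2$.

**Step 3. Counting.**

If $h_d\ge2$ for all $1\le d<D$, then (2) gives $|G|\ge1+2(D-1)+1=2D$, contrary to hypothesis. So Step 2 applies, and $h_1=1$. By Step 1, $h_1=\dots=h_D=1$. Hence $D=|G|-1$.

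**Step 4. The nonmodular case.**

Suppose $\operatorname{char}k\nmid|G|$. The averaging operator $R=|G|^{-1}\sum_g g$ is a $K$-linear projection of $F$ onto $K$. Write $V^*=(V^*)^G\oplus U$, where $U=V^*\cap\ker R$. The $K$-span of $U$ lies in $W_1\cap\ker R$, which has dimension $h_1=1$. Thus the ratio of any two members of a $k$-basis of $U$ is invariant.

Distinct members of this basis are coprime linear forms. By (F3), each $g\in G$ multiplies all of them by the same scalar. (If $\dim_kU\le1$, this holds trivially.) So $G$ acts on $U$ by scalars, and dualizing gives the required decomposition of $V$. ∎

## 4. Sources of the ideas

The lattice of invariant monomials is a standard tool, and Hubert and Labahn [HL] applied Hermite normal form to it. Here we apply that form to a lattice of index $M$ instead of index $p$. Lemma 3 is Dirichlet's box argument, as used for rectification in additive combinatorics [BLR].

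The idea of a short basis for a hyperplane section, completed by one vector near the axis of the largest coefficient, comes from [BCGMS]. So does the observation that this coefficient is at least $\lceil m/2\rceil$. They find the short vectors first and then derive the linear form. Choosing the linear form first removes the need for successive minima, and it also gives control of signs. The extremal case follows the outline of [BGHR, Proposition 5.2].

In Section 3, the filtration $W_d$ is the one underlying the definition of $D_{\rm span}$ in [BD]. Step 1 is the simplest case of Macaulay's bound on the growth of Hilbert functions [M]. The pairing $\lambda(fu)$ in Step 2 is the duality used in linear analogues of addition theorems, for example in [BSZ].
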